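\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Labels}{\mathcal{L}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\rec}[2]{\mathsf{rec}\,#1.#2}
\newcommand{\ax}[1]{\textup{(\textsf{#1})}}
\newcommand{\fs}[1]{\langle #1\rangle}
\newcommand{\Reach}{\mathit{Reach}}

\begin{document}

\title[A Short Completeness Proof for the Bisimilarity Distance]
{A Short Completeness Proof for the Bisimilarity Distance on Markov Chains}
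\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Bacci,
Bacci, Larsen, and Mardare (LMCS 2018) that their quantitative deduction system
is sound and complete for the undiscounted bisimilarity distance on Markov
chains.

For completeness we look at the pairs of terms on which the provable distance
most exceeds the true one. If this excess were positive, the left and the right
components of these pairs would solve the same guarded system of equations, so
they would be provably equal. The argument needs neither an approximation of the
distance nor the completeness theorem of Stark and Smolka, and it does not use
bisimilarity. The discounted case follows by the same proof.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Sal66}, Salomaa proved his axioms for regular expressions complete by
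showing that equivalent expressions solve a common system of equations, which
has only one solution. Milner~\cite{Mil84} carried this method over to
bisimilarity of finite-state processes, and Stark and Smolka~\cite{SS00} to
probabilistic bisimilarity of labelled Markov chains.

For Markov chains, Desharnais et al.~\cite{DGJP04} refined bisimilarity to a
pseudometric $\dist$, which can be defined as the least fixed point of an
operator $\Psi$ built from the Kantorovich distance (see van Breugel and
Worrell~\cite{BW01}). Bacci, Bacci, Larsen, and Mardare~\cite{BBLM16,BBLM18}
axiomatized it by means of the quantitative equations of Mardare, Panangaden,
and Plotkin~\cite{MPP16}. Their main result
\cite[Theorems~5.13 and~5.17]{BBLM18} is that, for all terms $t,s$ and all
rationals $\e\ge0$,
\[
  \vdash t\equiv_\e s \qquad\text{if and only if}\qquad \dist(t,s)\le\e .
\]

The difficulty is that derivations bound distances from above, whereas iterating
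$\Psi$ from above need not lead to its least fixed point. The proof
in~\cite{BBLM18} therefore identifies the kernel of $\dist$ with bisimilarity,
introduces a second operator $\tilde\Psi$ that vanishes on bisimilar pairs, and
shows that $\tilde\Psi$ is $\omega$-cocontinuous and has a unique fixed point.
It then derives each iterate of $\tilde\Psi$ in the deduction system. Bisimilar
pairs are handled by the completeness theorem of~\cite{SS00}, and the other
pairs by a lemma on the Kantorovich distance proved by two nested inductions.

Approximation from above was later used by R\'o\.zowski~\cite{Roz24} for regular
expressions. Related axiomatizations have been given for Markov
processes~\cite{BMPP18,MPP21} and for Milner's charts~\cite{RPSZ26}. These works
treat discounted distances, for which the difficulty does not arise. We know of
no proof of the undiscounted theorem other than the original one.

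In this paper we apply Salomaa's method directly to the distance. Let $D(t,s)$
be the infimum of the $\e$ such that $\vdash t\equiv_\e s$. Among the finitely
many pairs of terms reachable from $t$ and $s$, take those that maximize
$D-\dist$. If the maximum is positive, an averaging inequality shows that
optimal couplings lead from such pairs only to such pairs. These couplings then
form a guarded system of equations that both components solve. Hence $D$
vanishes on the maximizing pairs, which is absurd.

This one argument replaces the kernel lemma, the operator $\tilde\Psi$ with its
fixed-point theory, the induction on its iterates, and the appeal to Stark and
Smolka's theorem. The Kantorovich lemma reduces to writing two sums over the
same coupling. From the equational theory we keep only a one-step expansion of
terms and a special case of uniqueness of solutions, and we prove both. We also
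prove soundness without importing it from~\cite{SS00}. The only results that we
take for granted are the Knaster--Tarski theorem and the fact that the
Kantorovich distance is a pseudometric, and both are already needed to
define~$\dist$.

The ingredients have earlier sources. Examining the pairs that maximize a
difference of distances is how \cite[Lemma~5.6]{BBLM18} compares two fixed
points of $\tilde\Psi$; see also~\cite{CBW12} and the self-closed sets
of~\cite{Fu12,BBL21}. Equations indexed by pairs of states are the device
of~\cite{Sal66,Mil84,SS00}. The distance $D$, and the derivation of Kantorovich
bounds from couplings, come from~\cite{MPP16}. Our soundness proof is a metric
version of the argument that provable equality is a bisimulation, as used
in~\cite{SBBR11}. What we add is to apply the maximum argument to the
\emph{provable} distance and to close it with the unique-solution rule.

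\subsubsection*{Synopsis}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:terms}
describes terms and their transitions. Section~\ref{sec:main} recalls the
distance and the deduction system, and proves soundness
(Section~\ref{sec:sound}) and completeness (Section~\ref{sec:complete}); these
two proofs can be read independently. Section~\ref{sec:discount} treats the
discounted distance, and Section~\ref{sec:concl} concludes.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $\Delta(A)$ for the set of finitely supported probability distributions
on a set $A$, and $\ind{x}$ for the point mass at $x$. All pseudometrics take
values in $[0,1]$. Ordered pointwise, the pseudometrics on a set form a complete
lattice.

A \emph{coupling} of $\alpha,\beta\in\Delta(A)$ is a distribution
$\omega\in\Delta(A\times A)$ with marginals $\alpha$ and $\beta$. For a
pseudometric $d$ on $A$, the \emph{Kantorovich distance} is
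\[
  \K(d)(\alpha,\beta)=\min\Big\{\sum_{x,y}\omega(x,y)\,d(x,y)\ \Big|\
  \omega\text{ is a coupling of }\alpha,\beta\Big\}.
\]
It is a pseudometric on $\Delta(A)$, and it is monotone in $d$. The couplings
form a nonempty compact polytope, so the minimum is attained. A coupling that
attains it is called \emph{optimal}.

\section{The Algebra of Probabilistic Terms}\label{sec:terms}

In this section we recall the syntax and the operational semantics used
in~\cite{BBLM18}, and we prove two elementary facts about them.

\subsection{Terms}
Fix a countable set $\Labels$ of labels $a,b,\dots$ and a countably infinite set
$\X$ of names $X,Y,\dots$. The set $\TT$ of \emph{terms} is generated by
\[
  t ::= X \mid a.t \mid t+_e t \mid \rec{X}{t} \qquad (e\in[0,1]).
\]
The operator $\mathsf{rec}\,X$ binds $X$. Terms are taken up to renaming of
bound names, and $t[r/X]$ denotes capture-avoiding substitution. A name $X$ is
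\emph{guarded} in $t$ if each of its free occurrences lies in the hole of a
context $a.[\cdot]$, $s+_1[\cdot]$, or $[\cdot]+_0s$. Terms may contain free
names, unguarded recursion, and irrational probabilities.

The \emph{children} of a term are defined as follows. A name has none, the child
of $a.t$ is $t$, the children of $t+_es$ are $t$ and $s$, and the child of
$\rec{X}{t}$ is $t[\rec{X}{t}/X]$. Since substitution commutes with unfolding,
\begin{equation}\label{eq:children}
  \text{for $u\ne X$, the children of $u[r/X]$ are the terms $v[r/X]$ with $v$
  a child of $u$.}
\end{equation}
Let $\Reach(t)$ be the least set that contains $t$ and is closed under children.

\begin{lem}\label{lem:finite}
For every term $t$, the set $\Reach(t)$ is finite.
\end{lem}
\begin{proof}
We use structural induction, where only the case $r=\rec{X}{t}$ is not
immediate. The set $\{r\}\cup\{u[r/X]\mid u\in\Reach(t)\}$ is finite by the
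inductive hypothesis. It is closed under children by~\eqref{eq:children} and
because the child of $X[r/X]=r$ is $t[r/X]$.
\end{proof}

\subsection{The Open Markov Chain of Terms}
Terms are the states of the \emph{universal open Markov chain}
of~\cite[Section~4.2]{BBLM18}. Writing $a.t$ for the transition with label $a$
and target $t$, its transition function $\mu$ is the least nonnegative solution
of
\begin{align*}
  \mu(X)&=\ind{X}, & \mu(t+_es)&=e\,\mu(t)+(1-e)\,\mu(s),\\
  \mu(a.t)&=\ind{a.t}, & \mu(\rec{X}{t})&=\mu(t[\rec{X}{t}/X]).
\end{align*}
Consider the random walk on terms that moves from $t+_es$ to $t$ or $s$ with
probabilities $e$ and $1-e$, moves from $\rec{X}{t}$ to its child, and stops at
names and prefixed terms. Iterating the equations $n$ times from zero gives the
probabilities of stopping in fewer than $n$ steps. Hence $\mu(t)(x)$ is the
probability that the walk from $t$ stops at $x$.

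We assign the probability of never stopping to the term $\bot=\rec{Z}{Z}$. This
completes $\mu(t)$ to a probability distribution $\tau(t)$ on the set of
\emph{outcomes}
\[
  \Out=\{a.u\mid a\in\Labels,\ u\in\TT\}\cup\X\cup\{\bot\}\subseteq\TT .
\]
The support of $\tau(t)$ lies in the finite set $\Reach(t)\cup\{\bot\}$.

Recursion acts on transitions by conditioning (cf.~\cite{SS00,SRSR22}). For
$\alpha\in\Delta(\Out)$ with $\alpha(X)<1$, let $\alpha\{r/X\}\in\Delta(\Out)$
be obtained by conditioning $\alpha$ on $x\ne X$ and taking the image under
$x\mapsto x[r/X]$. If $\alpha(X)=1$, put $\alpha\{r/X\}=\ind{\bot}$.

\begin{lem}\label{lem:trans}\leavevmode
\begin{enumerate}
\item[(i)] If $r=\rec{X}{t}$, then $\tau(r)=\tau(t)\{r/X\}$.
\item[(ii)] If $X$ is guarded in $t$, then $\tau(t[r/X])=\tau(t)\{r/X\}$ for
every term $r$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p=\tau(t)(X)$ and let $r$ be any term. By~\eqref{eq:children}, the walk
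from $t[r/X]$ is the image under $[r/X]$ of the walk from $t$, until the latter
stops. If the latter stops at $X$, the former continues from $r$. If the latter
has an outcome $x\neq X$, the former has outcome $x[r/X]$. So
\[
  \tau(t[r/X])=p\,\tau(r)+(1-p)\,\tau(t)\{r/X\}.
\]

(i) The left-hand side equals $\tau(r)$, which gives the claim when $p<1$. When
$p=1$, the walk from $r$ almost surely returns to $r$, and so almost surely
never stops. Thus $\tau(r)=\ind{\bot}$.

(ii) It suffices to show that $p=0$, which we do by structural induction on $t$.
This is clear for prefixes and for names other than $X$. In a choice, $X$ is
guarded in each branch of positive weight. For $t=\rec{Y}{u}$ with $Y\ne X$, we
have $\tau(u)(X)=0$ by induction, and $\tau(t)=\tau(u)\{t/Y\}$ by~(i).
\end{proof}

\section{Axiomatization of the Bisimilarity Distance}\label{sec:main}

In this section we recall the distance and the deduction system, and we prove
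that they agree.

\subsection{The Bisimilarity Distance}
A pseudometric $d$ on $\TT$ induces a pseudometric $\Lambda(d)$ on $\Out$. On
prefixed terms with the same label it is $\Lambda(d)(a.u,a.v)=d(u,v)$. On every
other pair $(x,y)$ it is $0$ if $x=y$ and $1$ if $x\neq y$, whatever $d$ is.

\begin{defi}[Bisimilarity Distance]
The \emph{bisimilarity distance} $\dist$ is the least fixed point of the
following monotone operator on the pseudometrics on $\TT$:
\[
  \Psi(d)(t,s)=\K(\Lambda(d))(\tau(t),\tau(s)).
\]
As in~\cite[Section~5.4]{BBLM18}, we write $\models t\equiv_\e s$ for
$\dist(t,s)\le\e$.
\end{defi}

By the Knaster--Tarski theorem, $\dist$ exists, and $\dist\le d$ holds for every
pseudometric $d$ with $\Psi(d)\le d$.

\subsection{The Quantitative Deduction System}\label{sec:system}
Let $\e,\e',\e''$ range over the nonnegative rationals. We write
$\vdash t\equiv_\e s$ if $t\equiv_\e s$ belongs to the least set of quantitative
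equations closed under the following rules~\cite[Section~5.3]{BBLM18}.
\begingroup\allowdisplaybreaks
\begin{align*}
\ax{Refl}\quad & \vdash t\equiv_0t,\\
\ax{Symm}\quad & \{t\equiv_\e s\}\vdash s\equiv_\e t,\\
\ax{Triang}\quad & \{t\equiv_\e u,\ u\equiv_{\e'}s\}\vdash t\equiv_{\e+\e'}s,\\
\ax{Max}\quad & \{t\equiv_\e s\}\vdash t\equiv_{\e+\e'}s,\quad\text{for }\e'>0,\\
\ax{Arch}\quad & \{t\equiv_{\e'}s\mid\e'>\e\}\vdash t\equiv_\e s,\\[1ex]
\ax{B1}\quad & \vdash t+_1s\equiv_0t,\\
\ax{B2}\quad & \vdash t+_et\equiv_0t,\\
\ax{SC}\quad & \vdash t+_es\equiv_0s+_{1-e}t,\\
\ax{SA}\quad & \vdash(t+_es)+_{e'}u\equiv_0
   t+_{ee'}\big(s+_{\frac{e'-ee'}{1-ee'}}u\big),\quad\text{for }e,e'\in[0,1),\\[1ex]
\ax{Unfold}\quad & \vdash\rec{X}{t}\equiv_0t[\rec{X}{t}/X],\\
\ax{Unguard}\quad & \vdash\rec{X}{(t+_eX)}\equiv_0\rec{X}{t},\quad\text{for }e>0,\\
\ax{Fix}\quad & \{s\equiv_0t[s/X]\}\vdash s\equiv_0\rec{X}{t},
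   \quad\text{for $X$ guarded in $t$},\\
\ax{Cong}\quad & \{t\equiv_0s\}\vdash\rec{X}{t}\equiv_0\rec{X}{s},\\[1ex]
\ax{Top}\quad & \vdash t\equiv_1s,\\
\ax{Pref}\quad & \{t\equiv_\e s\}\vdash a.t\equiv_\e a.s,\\
\ax{IB}\quad & \{t\equiv_\e s,\ t'\equiv_{\e'}s'\}\vdash
   t+_et'\equiv_{\e''}s+_es',\quad\text{for }\e''\ge e\e+(1-e)\e'.
\end{align*}
\endgroup

\begin{rem}
We read the rules as schemes over $\TT$, which accounts for the structural rules
\ax{Subst}, \ax{Cut}, and \ax{Assum} of~\cite{BBLM18}. The condition $e>0$ in
\ax{Unguard} is not printed there, but soundness requires it: the instances with
$e=0$ and $X$ not free in $t$ would equate every term $t$ with $\bot$. Excluding
these instances can only strengthen the completeness theorem.
\end{rem}

We abbreviate $\vdash t\equiv_0s$ to $t\equiv s$. By \ax{Pref}, \ax{IB}, and
\ax{Cong}, this equivalence is a congruence. In particular, $r\equiv r'$ implies
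$t[r/X]\equiv t[r'/X]$. The \emph{provable distance}
\[
  D(t,s)=\inf\{\e\mid{}\vdash t\equiv_\e s\}
\]
is a pseudometric by \ax{Refl}, \ax{Symm}, \ax{Triang}, and \ax{Top}. By
\ax{Max} and \ax{Arch},
\begin{equation}\label{eq:D}
  \vdash t\equiv_\e s\qquad\text{if and only if}\qquad D(t,s)\le\e .
\end{equation}
Thus soundness amounts to $\dist\le D$, and completeness to $D\le\dist$.

In an expression built from terms $t_1,\dots,t_n$ by choice operators alone, the
\emph{weight} of $t_i$ is the total probability of the branches that end in
$t_i$. The next lemma is the standard calculus of Stone's barycentric
axioms~\cite{Sto49}.

\begin{lem}\label{lem:sums}
Two such expressions with the same weights are provably equal.
\end{lem}
\begin{proof}
Delete the branches of probability zero by \ax{B1} and \ax{SC}, so that all
coefficients lie in $(0,1)$. Now \ax{SA} can always be applied in both
directions, as $t+_p(s+_qu)$ is its right-hand side for $e'=p+(1-p)q$ and
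$e=p/e'$. So \ax{SC} and \ax{SA} reorder and rebracket the leaves at will, and
\ax{B2} merges repeated leaves. These steps preserve weights, and they lead to a
right-nested expression that lists each $t_i$ of positive weight once, in order.
Its coefficients are determined by the weights.
\end{proof}

We write $\sum_ip_i\cdot t_i$ for the right-nested expression with weights
$p_i$, and $\fs{\alpha}=\sum_x\alpha(x)\cdot x$ for $\alpha\in\Delta(\Out)$. By
the lemma, the order of the summands is immaterial up to $\equiv$. Taking infima
in \ax{IB} gives $D(t+_et',s+_es')\le eD(t,s)+(1-e)D(t',s')$, and applying this
repeatedly gives
\begin{equation}\label{eq:convex}
  D\Big(\sum_ip_i\cdot t_i,\ \sum_ip_i\cdot s_i\Big)\le\sum_ip_i\,D(t_i,s_i).
\end{equation}

\subsection{Soundness}\label{sec:sound}
We check the rules against $\Psi(D)$ in place of $\dist$. In this way only one
transition has to be examined, even for the recursion rules.

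\begin{thm}[Soundness]\label{th:sound}
Let $t,s\in\TT$. Then $\vdash t\equiv_\e s$ implies $\models t\equiv_\e s$.
\end{thm}
\begin{proof}
First, derivability is preserved by simultaneous substitution of terms for
names, by induction on derivations. Indeed, once its bound name $X$ is renamed
to a fresh one, an instance of a rule is mapped to an instance of the same rule.
For \ax{Cong}, the inductive hypothesis is applied to the substitution that also
performs this renaming. Consequently,
\begin{equation}\label{eq:subst}
  u\equiv v\ \text{ and }\ r\equiv r'\quad\text{imply}\quad
  u[r/X]\equiv v[r'/X].
\end{equation}

Write $\alpha\approx\beta$ for the equivalence
$\K(\Lambda(D))(\alpha,\beta)=0$. It holds exactly when some coupling of
$\alpha,\beta$ is supported on pairs $(x,x)$ with $x\in\X\cup\{\bot\}$ and pairs
$(a.u,a.v)$ with $u\equiv v$. We claim that
\begin{equation}\label{eq:approx}
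  \alpha\approx\beta\ \text{ and }\ r\equiv r'\quad\text{imply}\quad
  \alpha\{r/X\}\approx\beta\{r'/X\}.
\end{equation}
Such a coupling pairs $X$ only with itself, so $\alpha(X)=\beta(X)$. If this
value is $1$, both sides are $\ind{\bot}$. Otherwise, condition the coupling on
avoiding $(X,X)$ and take its image under $(x,y)\mapsto(x[r/X],y[r'/X])$.
By~\eqref{eq:subst}, the result is a coupling of the required kind.

We now show, by induction on derivations, that $\vdash t\equiv_\e s$ implies
$\Psi(D)(t,s)\le\e$. This gives $\Psi(D)\le D$, and hence $\dist\le D$.

The first five rules and \ax{Top} are valid for any pseudometric. In \ax{B1},
\ax{B2}, \ax{SC}, \ax{SA}, and \ax{Unfold}, the two sides have the same image
under $\tau$. For \ax{Pref}, we have $\Psi(D)(a.t,a.s)=D(t,s)\le\e$, since the
premise is derivable. For \ax{IB}, let $\omega,\omega'$ be optimal couplings for
the two premises. Then $e\omega+(1-e)\omega'$ is a coupling for the conclusion,
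of cost at most $e\e+(1-e)\e'$.

For the three remaining rules, write the conclusion as $r\equiv_0r'$. It is
derivable, so~\eqref{eq:approx} applies to $r$ and $r'$. Together with
Lemma~\ref{lem:trans}, this gives
\begin{align*}
\ax{Cong}\quad & \tau(r)=\tau(t)\{r/X\}\approx\tau(s)\{r'/X\}=\tau(r'),\\
\ax{Unguard}\quad & \tau(r)=\tau(t+_eX)\{r/X\}=\tau(t)\{r/X\}
   \approx\tau(t)\{r'/X\}=\tau(r'),\\
\ax{Fix}\quad & \tau(r)\approx\tau(t[r/X])=\tau(t)\{r/X\}
   \approx\tau(t)\{r'/X\}=\tau(r').
\end{align*}
The first and third lines use the inductive hypotheses $\tau(t)\approx\tau(s)$
and $\tau(r)\approx\tau(t[r/X])$, and the second uses $e>0$. In each case
$\Psi(D)(r,r')=0$.
\end{proof}

\subsection{Completeness}\label{sec:complete}
We need two equational facts. They are weak forms of the equational
characterization theorem and the unique solution theorem of~\cite{Mil84,SS00}.
The first says that a term is provably the sum of its transitions.

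\begin{lem}[Expansion]\label{lem:expand}
For every term $t$, we have $t\equiv\fs{\tau(t)}$.
\end{lem}
\begin{proof}
We use structural induction. Names and prefixes are trivial, and choices follow
from Lemma~\ref{lem:sums}. Let $r=\rec{X}{t}$, where $t\equiv\fs{\tau(t)}$, and
put $p=\tau(t)(X)$. If $p=1$, then $t\equiv X$, so $r\equiv\bot=\fs{\tau(r)}$ by
\ax{Cong} and Lemma~\ref{lem:trans}(i). If $p<1$, then $t\equiv g+_{1-p}X$ for
$g=\sum_{x\ne X}\frac{\tau(t)(x)}{1-p}\cdot x$. Hence $r\equiv\rec{X}{g}$ by
\ax{Cong} and \ax{Unguard}, and
\[
  r\equiv g[\rec{X}{g}/X]\equiv g[r/X]\equiv\fs{\tau(t)\{r/X\}}=\fs{\tau(r)}
\]
by \ax{Unfold}, congruence, Lemma~\ref{lem:sums}, and Lemma~\ref{lem:trans}(i),
in this order.
\end{proof}

The second is proved by the familiar unwinding of a finite graph into a term.

\begin{lem}[Uniqueness of Solutions]\label{lem:unique}
Let $I$ be a finite set, and let $\pi_i\in\Delta(\Labels\times I)$ for $i\in I$.
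Call a family of terms $(u_i)_{i\in I}$ a \emph{solution} if
\[
  u_i\equiv\sum_{a,j}\pi_i(a,j)\cdot a.u_j\qquad\text{for all }i\in I.
\]
If $(u_i)$ and $(v_i)$ are solutions, then $u_i\equiv v_i$ for all $i\in I$.
\end{lem}
\begin{proof}
Choose distinct names $X_i$ that are not free in either solution. For
$J\subseteq I$ define, by recursion on $|I\setminus J|$,
\[
  w_i^J=\begin{cases}
    X_i&\text{if }i\in J,\\
    \rec{X_i}{\sum_{a,j}\pi_i(a,j)\cdot a.w_j^{J\cup\{i\}}}&\text{otherwise.}
  \end{cases}
\]
Let $\sigma_J$ substitute $u_j$ for $X_j$ for all $j\in J$. We show that
$u_i\equiv w_i^J\sigma_J$, by induction on $|I\setminus J|$. This is trivial if
$i\in J$. Otherwise $w_i^J\sigma_J=\rec{X_i}{g}$, where $g$ is a sum of prefixed
terms, so that $X_i$ is guarded in $g$. By the inductive hypothesis,
\[
  g[u_i/X_i]=\sum_{a,j}\pi_i(a,j)\cdot
  a.\big(w_j^{J\cup\{i\}}\sigma_{J\cup\{i\}}\big)
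  \equiv\sum_{a,j}\pi_i(a,j)\cdot a.u_j\equiv u_i ,
\]
and \ax{Fix} yields $u_i\equiv\rec{X_i}{g}$, as required. Taking $J=\emptyset$
gives $u_i\equiv w_i^\emptyset$. By the same argument,
$v_i\equiv w_i^\emptyset$.
\end{proof}

We can now prove the main result.

\begin{thm}[Completeness]\label{th:complete}
Let $t,s\in\TT$. Then $\models t\equiv_\e s$ implies $\vdash t\equiv_\e s$.
\end{thm}
\begin{proof}
The set $S=\Reach(t)\cup\Reach(s)$ is finite by Lemma~\ref{lem:finite}. Let
$\delta$ be the maximum of $D-\dist$ on $S\times S$, and let $R$ be the set of
pairs in $S\times S$ that attain it. By~\eqref{eq:D}, it suffices to show that
$\delta\le0$. Suppose that $\delta>0$.

For each $(u,v)\in R$, choose a coupling $\omega_{uv}$ of $\tau(u),\tau(v)$ that
is optimal for $\Lambda(\dist)$. By Lemmas~\ref{lem:expand} and~\ref{lem:sums},
both terms can be written as sums over this coupling:
\begin{equation}\label{eq:both}
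  u\equiv\sum_{x,y}\omega_{uv}(x,y)\cdot x,\qquad\qquad
  v\equiv\sum_{x,y}\omega_{uv}(x,y)\cdot y .
\end{equation}
On outcomes we have $D\le\Lambda(D)$, by \ax{Pref}, \ax{Refl}, and \ax{Top}.
So~\eqref{eq:convex} and $\dist=\Psi(\dist)$ give, respectively,
\[
  D(u,v)\le\sum_{x,y}\omega_{uv}(x,y)\,\Lambda(D)(x,y),\qquad
  \dist(u,v)=\sum_{x,y}\omega_{uv}(x,y)\,\Lambda(\dist)(x,y).
\]
Subtracting, we obtain
\begin{equation}\label{eq:avg}
  \delta\le\sum_{x,y}\omega_{uv}(x,y)\,
  \big[\Lambda(D)(x,y)-\Lambda(\dist)(x,y)\big].
\end{equation}

Let $(x,y)$ be in the support of $\omega_{uv}$. If it has the form
$(a.u',a.v')$, then $u',v'\in S$ and the bracket equals
$D(u',v')-\dist(u',v')\le\delta$. Otherwise the bracket is $0<\delta$. So the
average in~\eqref{eq:avg} can reach $\delta$ only if every pair in the support
has the form $(a.u',a.v')$ with $(u',v')\in R$.

Therefore $\pi_{(u,v)}(a,(u',v'))=\omega_{uv}(a.u',a.v')$ defines distributions
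on $\Labels\times R$. For this system, with $I=R$, the equations~\eqref{eq:both}
say that both projections $(u,v)\mapsto u$ and $(u,v)\mapsto v$ are solutions.
By Lemma~\ref{lem:unique}, $D(u,v)=0$ for every $(u,v)\in R$. As $R$ is
nonempty, this contradicts $D(u,v)=\dist(u,v)+\delta>0$.
\end{proof}

The following example shows the averaging step and the uniqueness step
separately.

\begin{exa}
Let $t=\rec{X}{(a.X+_{1/2}Z)}$ and $s=\rec{Y}{(a.Y+_{1/3}Z)}$, as
in~\cite[Example~5.18]{BBLM18}. The coupling with masses $\frac13$, $\frac16$,
$\frac12$ on $(a.t,a.s)$, $(a.t,Z)$, $(Z,Z)$ gives
$D(t,s)\le\frac13D(t,s)+\frac16$. Hence $\vdash t\equiv_{1/4}s$.

Now let $u=\rec{X}{a.X}$ and $v=\rec{Y}{a.a.Y}$. Here averaging gives only
$D(u,v)\le D(u,a.v)\le D(u,v)$, because the couplings never leave
$\{(u,v),(u,a.v)\}$. For the same reason, the families $(u,u)$ and $(v,a.v)$
both solve the system $z_1\equiv a.z_2$, $z_2\equiv a.z_1$. Hence
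$\vdash u\equiv_0v$.
\end{exa}

\section{Axiomatization of the Discounted Distance}\label{sec:discount}

Fix $\lambda\in(0,1)$. The \emph{discounted bisimilarity distance}
$\dist^\lambda$ is defined like $\dist$, with $\Lambda$ replaced by
$\Lambda^\lambda$, where $\Lambda^\lambda(d)(a.u,a.v)=\lambda\,d(u,v)$ and the
other values are unchanged. The system $\vdash_\lambda$
of~\cite[Section~6]{BBLM18} has the additional rule
\[
  \ax{$\lambda$-Pref}\quad\{t\equiv_\e s\}\vdash_\lambda a.t\equiv_{\e'}a.s,
  \quad\text{for }\e'\ge\lambda\e .
\]

\begin{thm}[$\lambda$-Soundness and $\lambda$-Completeness]
Let $t,s\in\TT$. Then $\vdash_\lambda t\equiv_\e s$ if and only if
$\dist^\lambda(t,s)\le\e$. This remains true when \ax{Fix} is removed from the
system.
\end{thm}
\begin{proof}
Define $D$ and $\equiv$ from $\vdash_\lambda$, with or without \ax{Fix}, and use
$\Lambda^\lambda$ and $\dist^\lambda$ throughout. In the proof of
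Theorem~\ref{th:sound}, the prefix case becomes
$\Psi(D)(a.t,a.s)=\lambda D(t,s)\le\lambda\e$, which covers both prefix rules.
The other cases are unchanged.

For completeness, \ax{$\lambda$-Pref} gives $D\le\Lambda^\lambda(D)$ on
outcomes. So the proof of Theorem~\ref{th:complete} applies up
to~\eqref{eq:avg}, and up to that point neither it nor its lemmas use \ax{Fix}.
Each bracket is now at most $\lambda\delta$. Hence $\delta\le\lambda\delta$,
which contradicts $\delta>0$.
\end{proof}

That discounting makes the fixed-point rule redundant was observed by
R\'o\.zowski~\cite{Roz24} in the setting of regular expressions.

\section{Conclusions and Future Work}\label{sec:concl}

We have proved the soundness and completeness theorems of~\cite{BBLM18}, with
and without discount, by comparing the provable distance directly with the
bisimilarity distance. Soundness holds because $\Psi(D)\le D$. Completeness
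holds because a positive maximum of $D-\dist$ would produce a guarded system
with two solutions that are not provably equal.

The completeness proof relies on the Kantorovich distance being an average over
an optimal coupling. We have not examined whether it can be adapted to
probabilistic automata, whose distance also involves a maximum over
nondeterministic choices.

\end{document}
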